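\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{A phase transition in tropical curve counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the edge weights of the tropical curves which carry a
Gromov-Witten invariant of large degree $d$. We treat the descendant
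invariants $\langle\tau_1(pt)^{2d-2}\rangle_d$ of the line and Mikhalkin's
count of rational curves of bidegree $(d,e)$ with $e\gg d^3$. The weights at
a given height converge to an explicit law, the energy spectrum of a Kepler
orbit. The largest weight is logarithmic in $d$ at every fixed height except
the middle one, where it has order $d^{3/4}$.
\end{abstract}

\maketitle

\section{Introduction}

A correspondence theorem replaces a count of algebraic curves by a count of
tropical curves with multiplicities. For point conditions on toric surfaces
this is due to Mikhalkin (\cite{Mi}). Markwig and Rau added Psi-conditions
for rational plane curves (\cite{MR}), and Cavalieri, Johnson and Markwig
treated covers of the line (\cite{CJM}). In each case the multiplicities
define a probability measure on tropical curves. For point and branching
conditions it is the law of the tropicalization of a uniformly chosen
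algebraic solution. The growth of such counts with the degree has been
studied in detail (\cite{DI}, \cite{IKS}, \cite{GTX}), but it does not tell
us which tropical curves are responsible for it.

The aim of this paper is to answer this question for the edge weights, which
determine the multiplicity, in two cases. The first is the descendant
invariant $\langle\tau_1(pt)^{2d-2}\rangle_d$ of $\PP^1$. The second is the
number of rational curves of bidegree $(d,e)$ on $\PP^1\times\PP^1$ through
vertically stretched points, where $e/d^3\to\infty$. Cut the random curve at
the height below which a fraction $s$ of the conditions lies. We prove that,
as $d\to\infty$, the share of the degree carried by edges of weight $w$
converges in probability to
\begin{equation}\label{eq-law}
 p_w(s)=2J_w'(w\varepsilon_0)^2+2(\varepsilon_0^{-2}-1)J_w(w\varepsilon_0)^2,
 \qquad \varepsilon_0=2\sqrt{s(1-s)},
\end{equation}
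where $J_w$ is the Bessel function. This is the share of the $w$-th harmonic
in the kinetic energy of a Kepler orbit of eccentricity $\varepsilon_0$. For
$s\ne\frac12$ it decays exponentially, and the largest weight is asymptotic
to an explicit multiple of $\log d$. At $s=\frac12$ the orbit degenerates and
$p_w$ decays like $w^{-4/3}$. In a window of width $d^{-1/4}$ around this
height the largest weight has order $d^{3/4}$. Among all vertical edges of
Mikhalkin's curve, the proportion of weight $w$ tends to $2J'_{2w}(2w)/w$.
These results are collected in theorem \ref{thm-main}.

The condition on $e$ is used to reduce the second case to the first. We do
\emph{not} prove the corresponding statements for $e$ comparable to $d$, for
Kontsevich's numbers, or for the descendant invariants of $\PP^2$ of
\cite{MR}. We expect the same exponents for point conditions in these cases,
but not the formula \eqref{eq-law}.

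The closest earlier work concerns products of transpositions. F\'eray and
Kortchemski found a transition after about $\sqrt d$ factors in random
minimal factorizations of a $d$-cycle (\cite{FK}, see also \cite{FLT}). Our
first model consists of the minimal transitive factorizations of the
identity, which were studied as random surfaces in \cite{DPS}. Products of
independent transpositions behave differently, as they develop cycles of
length comparable to $d$ (\cite{Sch}). The exponent $4/3$ also governs the
boundary of a critical percolation hull on a random triangulation
(\cite{CK}); we do not use this analogy. Random tropical curves unrelated to
a counting problem appear in \cite{BT}. Our starting point is well known: the
genus zero cut-and-join equation (\cite{GJ}) is the inviscid Burgers
equation, and it comes with conditions at both ends of the time interval as
in \cite{Ma}.

The paper is organized as follows. Section \ref{covers} introduces random
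covers, and section \ref{floors} compares them with Mikhalkin's curves. In
section \ref{cutting} we compute the generating series of the pieces obtained
by cutting one or two edges. This gives exact formulas for moments in section
\ref{moments}, which we estimate in section \ref{estimates}. Section
\ref{transition} contains the main theorem.

\section{Random covers}\label{covers}

\begin{definition}
A \emph{cover} of degree $d$ is a finite tree $\Gamma$ with positive integer
edge weights and a height function to $[0,1]$ which is strictly monotone on
each edge. We require the following.
\begin{enumerate}
\item There are $2d$ leaves, $d$ of height $0$ and $d$ of height $1$. Their
edges, called \emph{ends}, have weight $1$.
\item The other vertices, called \emph{inner}, have valence at least $3$ and
distinct heights in $(0,1)$. At each of them the edges going up and the edges
going down have the same total weight.
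\end{enumerate}
The \emph{type} of $\Gamma$ remembers only the order of the heights. The
\emph{mass} is the measure on covers which on each type is Lebesgue measure
on the inner heights, multiplied by $\prod_Ew(E)/|\Aut\Gamma|$. A cover is
\emph{simple} if its inner vertices are $3$-valent; there are then $2d-2$ of
them.
\end{definition}

The weights of the edges crossing a general height add up to $d$.

Consider a transitive factorization of the identity of $S_d$ into $2d-2$
transpositions. The cycles of its partial products form a type of simple
cover, and each type arises from $d!\prod w(E)/|\Aut\Gamma|$ factorizations
(\cite{CJM}). By Hurwitz's formula (see \cite{GJ}) there are
$(2d-2)!\,d^{d-3}$ factorizations in all. Hence the simple covers have total
mass
\[
 F_d=d^{d-3}/d!,
\]
and $(2d-2)!\,F_d$ is the descendant invariant
$\langle\tau_1(pt)^{2d-2}\rangle_d$ of $\PP^1$ (\cite{P}).

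\begin{definition}
The \emph{random cover} of degree $d\geq2$ is the simple cover whose law is
the mass divided by $F_d$. For $s\in(0,1)$ we denote by $N_w(s)$ the number
of its edges of weight $w$ which cross the height $s$.
\end{definition}

\begin{remark}\label{rem-gaps}
The inner heights of the random cover are the order statistics of $2d-2$
independent uniform variables, and they are independent of the type. In
particular each of the $2d-1$ gaps between consecutive heights has a density
bounded by $2d$. Also, $N_w(s)$ is the number of $w$-cycles in the product of
the first $K$ factors of a uniform factorization, where $K$ is binomial with
parameters $2d-2$ and $s$.
\end{remark}

Besides the differential equation and the recurrences of the Bessel functions
and the expansion $e^{x(\zeta-1/\zeta)/2}=\sum_nJ_n(x)\zeta^n$, we need the
following facts from \cite[chapters 5, 8, 15, 17]{W}. Here $w$ is a positive
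integer.
\begin{itemize}
\item[(B1)] $J_w$ and $J_w'$ are positive on $(0,w]$, and $xJ_w'(x)/J_w(x)$
decreases there, starting from the value $w$.
\item[(B2)] $J_w(w)\sim c_1w^{-1/3}$ and $J'_w(w)\sim c_0w^{-2/3}$, where
$c_1>0$ and $c_0=2^{2/3}3^{-1/3}/\Gamma(\frac13)$.
\item[(B3)] For fixed $\alpha>0$ we have
$\frac1w\log J_w(w/\cosh\alpha)\to\tanh\alpha-\alpha$.
\item[(B4)] If $0<\varepsilon<1$ and $t=\vartheta-\varepsilon\sin\vartheta$,
then
\[
 \cos\vartheta=-\frac\varepsilon2+\sum_{w\geq1}\frac2wJ_w'(w\varepsilon)\cos wt,
 \qquad
 \sin\vartheta=\sum_{w\geq1}\frac{2}{w\varepsilon}J_w(w\varepsilon)\sin wt.
\]
\item[(B5)] With $a_n=(-1)^{n-w}/((n-w)!\,(n+w)!)$ we have
\[
 J_w(2x)^2=\sum_{n\geq w}a_n\binom{2n}nx^{2n},\qquad
 J_{2w}(2x)=\sum_{n\geq w}a_nx^{2n}.
\]
\end{itemize}
The letters $c$ and $C$ denote positive absolute constants, which may change
from line to line.

\section{Floor diagrams}\label{floors}

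We consider rational plane tropical curves with $d\geq2$ ends in each of the
directions $(0,\pm1)$ and $e$ ends in each of the directions $(\pm1,0)$,
passing through $n=2d+2e-1$ vertically stretched points. Counted with
multiplicity, they give the number of rational curves of bidegree $(d,e)$
through $n$ general points (\cite{Mi}).

We recall their description from \cite{BM}. The non-vertical edges have
weight $1$ and form $e$ \emph{floors}. There are $e-1+2d$ vertical edges,
called \emph{elevators}. Each floor and each elevator contains one of the
points. Contracting the floors gives a bijection with \emph{marked floor
diagrams}. These are oriented weighted trees with $e$ vertices and with $d$
incoming and $d$ outgoing ends of weight $1$, balanced at each vertex,
together with a total order on all vertices and edges which is compatible
with the orientation. The multiplicity of the curve is $\prod w^2$, taken
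over the elevators.

\begin{definition}
The \emph{random curve} of bidegree $(d,e)$ is chosen among these curves with
probability proportional to its multiplicity. We denote by $N_w(s)$ the
number of its elevators of weight $w$ which span the gap between the
$\lfloor sn\rfloor$-th point from below and the next one.
\end{definition}

\begin{construction}\label{cons}
Take $n$ independent uniform variables in $[0,1]$ and assign them in
increasing order to the floors and elevators of the random curve. Regard the
number assigned to a floor as its height, and erase all $2$-valent floors.
The result is a cover $\Gamma$ of degree $d$. An edge of $\Gamma$ comes from
a chain of $j+1$ elevators and $j$ floors for some $j\geq0$. We call their
$2j+1$ numbers the \emph{marks} of the edge.
\end{construction}

\begin{lemma}\label{lem-tv}
The total variation distance between this cover and the random cover is
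$O(d^3/e)$.
\end{lemma}

\begin{proof}
We may assume $e\geq8d^3$. Let $\Gamma$ have $k$ inner vertices, hence
$l=k+2d-1$ edges and $N=n-k$ marks. For an edge $E$ of weight $w$ spanning an
interval of length $h$ put $a_E=wh$, so that $\sum a_E=d$. The chains with
$2j+1$ marks on $E$ contribute $w^{2j+2}h^{2j+1}/(2j+1)!$. Therefore the law
of $\Gamma$ has, with respect to the mass, a density proportional to
\begin{equation}\label{eq-density}
 [x^N]\prod_E\sinh(a_Ex)=:2^{1-l}\,\frac{d^N}{N!}\,\pi(\Gamma).
\end{equation}

We claim that $\pi\leq1$. For $A\geq a>0$ the addition formulas give the
coefficientwise inequalities
\[
 2\sinh(Ax)\sinh(ax)\leq\cosh((A+a)x),\qquad
 2\cosh(Ax)\sinh(ax)\leq\sinh((A+a)x).
\]
The claim follows by multiplying the factors in order of decreasing $a_E$.

Next, put $a_S=\sum_{E\in S}a_E$ for a set $S$ of edges. Expanding into
exponentials gives $\pi=\frac12\sum_S(-1)^{|S|}(1-2a_S/d)^N$. Complementary
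sets give equal terms since $N\equiv l\bmod2$. Using only sets with
$a_S\leq d/2$, we get
\[
 1-\pi\leq\sum_{S\neq\emptyset}\exp(-2Na_S/d)\leq\exp(Y)-1,
 \qquad Y=\sum_E\exp(-2Na_E/d).
\]
As $\pi\geq0$, this implies $1-\pi\leq2Y$. For the random cover we have
$N=2e+1$, and remark \ref{rem-gaps} gives $\EE Y\leq4d\cdot d^2/N$. Thus
$\EE(1-\pi)=O(d^3/e)$.

It remains to discard the covers with $k=2d-2-j$ and $j\geq1$. Replace each
inner vertex of such a type by consecutive $3$-valent vertices which first
join all lower edges and then split off the upper edges. This does not
decrease $\prod w(E)/|\Aut\Gamma|$. A simple type arises in this way from at
most $(2d)^j$ types, since it suffices to know which $j$ pairs of consecutive
vertices to merge. Moreover $1/k!\leq(2d)^j/(2d-2)!$. So these covers have
mass at most $(2d)^{2j}F_d$. The factor $2^{1-l}d^N/N!$ is at most $(d/e)^j$
times its value for simple covers. Hence their relative contribution is at
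most $\sum_{j\geq1}(4d^3/e)^j=O(d^3/e)$.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $d\to\infty$ and $e/d^3\to\infty$. Then the random curve and the random
cover can be coupled so that, for any given sequence of heights $s=s(d)$,
with probability tending to $1$ they have the same largest weight and the
same numbers $N_w(s)$ for all $w$. Moreover, for fixed $w$ the proportion of
elevators of weight $w$ differs by $o(1)$, in probability, from the number
$\frac wd\int_0^1N_w(t)\,dt$ of the cover.
\end{lemma}

\begin{proof}
By lemma \ref{lem-tv} we can couple so that construction \ref{cons} gives the
random cover with probability tending to $1$. With probability tending to
$1$, the $\lfloor sn\rfloor$-th gap lies within $n^{-2/5}$ of $s$. Since
$dn^{-2/5}\to0$, with probability tending to $1$ no inner vertex lies that
close to $s$. This proves the first statement.

Given $\Gamma$, the marks are distributed as $N$ independent choices of an
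edge with probabilities $a_E/d$, conditioned on each edge being chosen an odd
number of times. By \eqref{eq-density} this condition has probability
$2^{1-l}\pi$, which is at least $2^{-4d}$ outside an event of probability
$o(1)$. By Hoeffding's inequality, the proportion of marks on edges of weight
$w$ then deviates by more than $\eta$ from
$\sum_{w(E)=w}a_E/d=\frac wd\int N_w$ with probability at most
$2^{4d+1}\exp(-2N\eta^2)=o(1)$. An edge with $2j+1$ marks contains $j+1$
elevators, and the second statement follows.
\end{proof}

From now on we work with the random cover.

\section{Cutting edges}\label{cutting}

\begin{definition}
A \emph{piece} is a weighted tree with a height function as for simple
covers, except that one or two of its leaves are labelled \emph{roots}. A
root may have any height and its edge may have any weight. The remaining
leaves are ends at height $0$ or $1$, in arbitrary numbers. The \emph{signed
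weight} of a root is the weight of its edge, with a minus sign if the edge
leaves the root upwards. The mass of pieces is defined as before, with the
heights of the roots fixed and with an additional factor $q^{1/2}$ for each
end.

For $w\neq0$, let $u_w(t)$ be the mass of the pieces with one root, of height
$t$ and signed weight $w$. Put $u_0=0$. Let $A_{v,w}$ be the mass of the
pieces with at least one inner vertex and two roots of height $s$, of signed
weights $v$ and $w$.
\end{definition}

\begin{notation}
We fix $s\in(0,1)$. Let $\theta=q+q^2+\cdots$ be the solution of
$q=\theta e^{-\theta}$, and put
\[
 \sigma=s(1-s),\quad m=1-2s,\quad \varepsilon=2\sqrt{\sigma\theta},\quad
 \gamma=\sqrt{\tfrac s{1-s}}\;e^{-m\theta/2},\quad
 \delta=\theta\frac d{d\theta}.
\]
Note that $m^2=1-4\sigma$ and $q\frac d{dq}=(1-\theta)^{-1}\delta$. For an
integer $w\neq0$ put
\[
 f_w=J_w(w\varepsilon),\qquad g_w=\varepsilon J_w'(w\varepsilon),\qquad
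 b_w=\frac{g_w+mf_w}{2\sigma w}.
\]
Then $f_{-w}=f_w$ and $g_{-w}=-g_w$, and Bessel's equation reads
\begin{equation}\label{eq-ode}
 \delta f_w=\frac w2g_w,\qquad \delta g_w=\frac w2(1-\varepsilon^2)f_w.
\end{equation}
We also write $e_k(w)=J_{w+k}(w\varepsilon)$. Then $e_{-k}(w)=e_k(-w)$, and
the recurrences give $\varepsilon e_{\pm1}(w)=f_w\mp g_w$.
\end{notation}

The computations in this section take place in power series in $q^{1/2}$
whose coefficients are Laurent polynomials in $y$ or in $z$. We write $[H]$
for the constant term of $H$ with respect to $z$, and $D=z\partial_z$.

\begin{lemma}[One cut]\label{lem-one}
We have $u_w(s)=\gamma^wb_w$.
\end{lemma}

\begin{proof}
The edge at the root is either an end or leads to a vertex, where two pieces
are attached whose signed weights add up to $w$. Hence
\[
 u_w(t)=q^{1/2}\mathbf 1_{|w|=1}+\frac{|w|}2\int\sum_{i+j=w}u_iu_j,
\]
where the integral is over $[0,t]$ if $w>0$ and over $[t,1]$ if $w<0$. These
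equations determine the $u_w$ by induction on the order in $q^{1/2}$. For
$u=\sum u_wy^w$ they say that
\[
 \partial_tu=u\,y\partial_yu,
\]
that $u$ has no constant term, that its part with positive powers of $y$ is
$q^{1/2}y$ at $t=0$, and that its part with negative powers is $q^{1/2}/y$ at
$t=1$.

Put $a=\sqrt\theta$. We claim that the solution is given by
\begin{equation}\label{eq-param}
 u=\theta+a(z+z^{-1}),\qquad
 y=z\exp\big(\theta(\tfrac12-t)-atz+a(1-t)z^{-1}\big).
\end{equation}
The second formula is an invertible substitution, and the coefficient of
$y^w$ in a series $H$ is $[Hy^{-w}D\log y]$. At fixed $z$ we have
$\partial_t\log y=-u$. Thus every series $h(z)$ which does not depend on $t$,
viewed as a function of $y$ and $t$, satisfies
\begin{equation}\label{eq-transport}
 \partial_th=u\,y\partial_yh.
\end{equation}
In particular $u$ does. Its constant term is
$[uD\log y]=\theta-\theta t-\theta(1-t)=0$. At $t=0$ the series $z^{-1}$
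involves only negative powers of $y$, and $z-e^{-\theta/2}y$ only
non-positive ones. So the positive part of $u$ is
$ae^{-\theta/2}y=q^{1/2}y$. The condition at $t=1$ is checked in the same
way, which proves the claim.

Now let $t=s$ and put $\zeta=rz$ with $r=\sqrt{s/(1-s)}$. Then
$y=\gamma^{-1}\zeta e^{-\varepsilon(\zeta-1/\zeta)/2}$, so that
\begin{equation}\label{eq-y}
 y^{-w}=\gamma^w\sum_ke_k(w)\zeta^k.
\end{equation}
Integrating by parts, we obtain
\[
 u_w(s)=\frac1w[y^{-w}Du]=\frac{a\gamma^w}w\big(r^{-1}e_{-1}(w)-re_1(w)\big).
\]
The lemma follows from $r^{-1}-r=m/\sqrt\sigma$ and $r^{-1}+r=1/\sqrt\sigma$.
\end{proof}

\begin{lemma}[Two cuts]\label{lem-two}
We have $A_{v,w}=\gamma^{v+w}B_{v,w}$, where $B_{v,w}$ is the entire function
of $\varepsilon$ which vanishes at $0$ and satisfies
\begin{equation}\label{eq-dB}
 \delta B_{v,w}=\frac{vw}4\big(g_vg_w+(1-\varepsilon^2)f_vf_w\big).
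\end{equation}
Moreover
\begin{equation}\label{eq-B}
 (v+w)B_{v,w}=\frac{vw}2(f_vg_w+g_vf_w).
\end{equation}
\end{lemma}

\begin{proof}
Keep the second root at height $s$ with signed weight $w$. Let $\xi_v(t)$ be
the mass of the pieces whose first root has height $t\neq s$ and signed
weight $v$, now including the piece which is a single edge. That piece
contributes $|w|$ if $v=-w$ and $t-s$ has the sign of $v$. We decompose at
the vertex next to the first root as before. It follows that
$\xi=\sum_{v\ne0}\xi_vy^v$ is the unique series without constant term which
satisfies
\[
 \partial_t\xi=y\partial_y(u\xi)\quad(t\neq s),\qquad
 \xi(s+)-\xi(s-)=-wy^{-w},
\]
and has no positive powers of $y$ at $t=0$ and no negative powers at $t=1$.

Expand $y^{-w}$ at $t=s$ in powers of $z$. Let $h_+(z)$ be the part with
positive powers and $-h_-(z)$ the part with negative powers. Then
$\xi=y\partial_yh_-$ for $t<s$ and $\xi=y\partial_yh_+$ for $t>s$. Indeed,
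the differential equation follows from \eqref{eq-transport}. The jump is
correct since $h_+-h_--y^{-w}$ is constant at $t=s$. The boundary conditions
follow from \eqref{eq-param}.

To exclude the single edge we take $A_{v,w}=\xi_v(s-)=[y^{-v}Dh_-]$ if $v>0$,
and $A_{v,w}=\xi_v(s+)=[y^{-v}Dh_+]$ if $v<0$. By \eqref{eq-y}, the series
$B_{v,w}=\gamma^{-v-w}A_{v,w}$ equals $S(v,-w)$ in the first case and
$S(-v,w)$ in the second, where
\[
 S(i,j)=\sum_{k\geq1}k\,e_k(i)e_k(j).
\]
In both cases the first argument is positive, so $B_{v,w}$ vanishes at
$\varepsilon=0$.

The derivative of $S$ telescopes, as in the Christoffel-Darboux formula.
Write $e_k=e_k(i)$ and $e_k'=e_k(j)$. The recurrences give
\[
 \delta e_k=\frac{i\varepsilon}4(e_{k-1}-e_{k+1}),\qquad
 ke_k=i\Big(\frac\varepsilon2(e_{k-1}+e_{k+1})-e_k\Big),
\]
and likewise for $e_k'$. Hence
$\delta(ke_ke_k')=\frac{ij}4(T_{k-1}-T_k)$ with
\[
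 T_k=\varepsilon^2(e_ke_k'+e_{k+1}e_{k+1}')
     -\varepsilon(e_ke'_{k+1}+e_{k+1}e_k').
\]
Thus $\delta S(i,j)=\frac{ij}4T_0
=\frac{ij}4(g_ig_j-(1-\varepsilon^2)f_if_j)$, which gives \eqref{eq-dB} in
both cases. Finally, the two sides of \eqref{eq-B} vanish at $\varepsilon=0$
and have the same derivative by \eqref{eq-ode} and \eqref{eq-dB}.
\end{proof}

\section{Computing moments}\label{moments}

\begin{notation}
For a power series $H$ in $\theta$ put
$\langle H\rangle=\frac{d!}{d^d}[\theta^d](He^{d\theta})$. Thus
$\langle\theta^n\rangle=\prod_{i=0}^{n-1}(1-i/d)$, and Lagrange inversion
reads
\begin{equation}\label{eq-lagrange}
 [q^d]H=d^2F_d\,\langle\delta H\rangle.
\end{equation}
For $v,w\geq1$ define
\[
 K_w=\frac{f_wg_w}{\sigma w^2},\qquad
 R_w=\delta K_w=\frac{g_w^2+(1-\varepsilon^2)f_w^2}{2\sigma w},\qquad
 G_{v,w}=\frac1{vw}\sum_{\substack{i=\pm v\\ j=\pm w}}b_{-i}B_{i,j}b_{-j}.
\]
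These functions are even in $\varepsilon$, hence entire in $\theta$. Let
$\rho_w$ be the value of $R_w$ at $\theta=1$. Then $w\rho_w$ is the number
$p_w(s)$ of \eqref{eq-law}. We abbreviate $N_w=N_w(s)$.
\end{notation}

\begin{proposition}\label{prop-moments}
For all $d$ we have $[q^d]K_w=dF_d\,\EE N_w$ and
\[
 \EE N_w=d\,\langle R_w\rangle,\qquad
 \EE(N_vN_w-\mathbf 1_{v=w}N_w)=d^2\langle\delta G_{v,w}\rangle.
\]
At $\theta=1$ we have $\delta G_{v,w}=\rho_v\rho_w$.
\end{proposition}

\begin{proof}
Cutting an edge of weight $w$ at height $s$ gives two pieces of signed
weights $w$ and $-w$. The product of their masses counts the weight of the
cut edge twice. So by lemma \ref{lem-one} the generating series of
$F_d\,\EE N_w$ is
\[
 \frac{u_wu_{-w}}w=\frac{g_w^2-m^2f_w^2}{4\sigma^2w^3}.
\]
By \eqref{eq-ode} and $1-\varepsilon^2-m^2=4\sigma(1-\theta)$, applying
$q\frac d{dq}$ to it gives $K_w$. Cutting an ordered pair of distinct edges
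gives two pieces with one root and a piece with two roots between them. So
$G_{v,w}$ is the generating series of
$F_d\,\EE(N_vN_w-\mathbf 1_{v=w}N_w)$; the powers of $\gamma$ cancel. Both
formulas now follow from \eqref{eq-lagrange}.

At $\theta=1$ we have $1-\varepsilon^2=m^2$, and \eqref{eq-ode} gives
$\delta b_{-i}=-\frac{im}2b_{-i}$. Using \eqref{eq-dB}, \eqref{eq-B} and
$b_{-i}=(g_i-mf_i)/(2\sigma i)$, we find there
\[
 \delta(b_{-i}B_{i,j}b_{-j})
 =b_{-i}b_{-j}\frac{ij}4(g_i-mf_i)(g_j-mf_j)
 =\frac{(g_i-mf_i)^2(g_j-mf_j)^2}{16\sigma^2}.
\]
Since $\sum_{i=\pm v}(g_i-mf_i)^2=4\sigma v\rho_v$, the last statement
follows.
\end{proof}

\begin{example}
For $d=2$ the edge of weight $2$ crosses the height $s$ with probability
$2\sigma$, and otherwise $N_1=2$. This agrees with
$\langle\theta^2\rangle=\frac12$ and the expansions
$R_2=2\sigma\theta^2+\cdots$ and
$\delta G_{1,1}=(1-2\sigma)\theta^2+\cdots$.
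\end{example}

\begin{proposition}\label{prop-kepler}
We have $\sum_wp_w(s)=1$. Put
$\Phi(x)=(1+\frac x2)(1-x)^{-5/2}=\sum_n\phi_nx^n$. Then
\begin{equation}\label{eq-third}
 \EE\sum_ww^3N_w=d\sum_{n\geq0}\phi_n(4\sigma)^n\prod_{i=1}^n(1-i/d).
\end{equation}
This is at most $d\,\Phi(4\sigma)$ for $s\neq\frac12$, and at most $Cd^{9/4}$
for all $s$. It is $o(d^{9/4})$ if $d^{1/4}|s-\frac12|\to\infty$. For
$s=\frac12+\lambda d^{-1/4}$ with $\lambda$ fixed, it is asymptotic to
\[
 d^{9/4}\cdot\frac2{\sqrt\pi}\int_0^\infty x^{3/2}e^{-4\lambda^2x-x^2/2}\,dx.
\]
\end{proposition}

\begin{proof}
Let $0<\varepsilon<1$ and consider the Kepler orbit
\[
 X=(\cos\vartheta-\varepsilon,\ \sqrt{1-\varepsilon^2}\sin\vartheta),\qquad
 t=\vartheta-\varepsilon\sin\vartheta.
\]
With $r=|X|=1-\varepsilon\cos\vartheta$ we have $dt=r\,d\vartheta$,
$|\dot X|^2=2/r-1$ and $|\ddot X|=r^{-2}$. By (B4), the $w$-th harmonic
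contributes
\[
 2J_w'(w\varepsilon)^2+2(\varepsilon^{-2}-1)J_w(w\varepsilon)^2=wR_w/\theta
\]
to the mean of $|\dot X|^2$. Parseval's identity for $\dot X$ and $\ddot X$
gives
\[
 \sum_wwR_w=\frac\theta{2\pi}\int_0^{2\pi}(2-r)\,d\vartheta=\theta,\qquad
 \sum_ww^3R_w=\frac\theta{2\pi}\int_0^{2\pi}\frac{d\vartheta}{r^3}
 =\theta\,\Phi(\varepsilon^2).
\]
For $\varepsilon=1$ the Fourier coefficients in (B4) remain valid by
continuity, and $X$ is absolutely continuous with $\dot X$ square integrable.
So the first identity holds for $\varepsilon=1$ as well, and
$\sum p_w(s)=1$ for all $s$. The second series converges uniformly for
complex $\varepsilon$ near $0$. It is therefore an identity of power series,
and proposition \ref{prop-moments} gives \eqref{eq-third}.

The $\phi_n$ are positive and $\phi_n\sim\frac2{\sqrt\pi}n^{3/2}$. The
product in \eqref{eq-third} lies between $0$ and $e^{-n^2/2d}$, and is
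asymptotic to the latter for $n=O(\sqrt d)$. As $4\sigma=1-4(s-\frac12)^2$,
the remaining statements follow by dominated convergence with $n=x\sqrt d$.
\end{proof}

\begin{lemma}\label{lem-average}
We have $\int_0^1p_w(s)\,ds=2J_{2w}'(2w)/w$.
\end{lemma}

\begin{proof}
By \eqref{eq-ode} we have $wR_w=\delta^2(f_w^2)/(\sigma w^2)$. So (B5) gives
\[
 p_w(s)=\sum_{n\geq w}a_nn^2\binom{2n}nw^{2n-2}\sigma^{n-1}.
\]
Since $n^2\binom{2n}n\int_0^1\sigma^{n-1}ds=2n$, the integral is
$w^{-2}\sum2na_nw^{2n}$. This equals $2J_{2w}'(2w)/w$, again by (B5).
\end{proof}

\section{Estimates}\label{estimates}

The functional $\langle\,\cdot\,\rangle$ is essentially an average over
$|\theta-1|\leq Cd^{-1/2}$. We now determine for which weights it can be
replaced by evaluation at $\theta=1$.

\begin{proposition}\label{prop-estimate}
Let $W\geq1$ and $L=W|m|+W^{2/3}$, and assume $L\leq c\sqrt d$. Then for
$W\leq v,w\leq2W$ we have, uniformly in $s$,
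\begin{align*}
 \EE N_w&=d\rho_w\big(1+O(L/\sqrt d)\big),\\
 \EE(N_vN_w-\mathbf 1_{v=w}N_w)&=d^2\rho_v\rho_w\big(1+O(L/\sqrt d)\big).
\end{align*}
If $|m|\leq\frac12W^{-1/3}$, then moreover $\rho_w\geq cW^{-7/3}$.
\end{proposition}

\begin{proof}
Put $\kappa=|m|+W^{-1/3}$, so that $L=W\kappa\geq1$ and $\kappa^{-2}\leq L$.
Write $\theta=e^\tau$ and $\varepsilon=2\sqrt\sigma e^{\tau/2}$, so that
$\delta=d/d\tau$. We consider complex $\tau$ with $|\tau|\leq5$, and we write
$\mathcal E$ for any factor of the form $C\exp(CL^2|\tau|^2)$. Note that
\begin{equation}\label{eq-ecc}
 |1-\varepsilon^2|\leq m^2+C|\tau|\leq\kappa^2(1+CL|\tau|).
\end{equation}

Let $n_w>0$ be the value of $(g_w^2+m^2f_w^2)^{1/2}$ at $\tau=0$, so that
$\rho_w=n_w^2/(2\sigma w)$. By (B1) and (B2), at $\tau=0$ we have
\begin{equation}\label{eq-ratio}
 1\geq g_w/f_w\geq J_w'(w)/J_w(w)\geq cw^{-1/3}.
\end{equation}
Hence $\nu_w=\kappa|f_w|+|g_w|$ is at most $Cn_w$ at $\tau=0$. By
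\eqref{eq-ode} and \eqref{eq-ecc}, its growth rate along a ray from $0$ is at
most $L(1+CL|\tau|)\nu_w$. Gronwall's inequality gives
\begin{equation}\label{eq-gronwall}
 \nu_w\leq n_w\mathcal E.
\end{equation}
For $i=\pm v$ and $j=\pm w$ it follows that
\[
 |R_w|\leq\rho_w\mathcal E,\qquad
 |b_j|\leq\frac{n_w}{\sigma W}\mathcal E,\qquad
 |\delta B_{i,j}|\leq W^2n_vn_w\mathcal E.
\]

To bound $B_{i,j}$ at $\tau=0$ we integrate \eqref{eq-dB} over
$(-\infty,0]$, where $1-\varepsilon^2\geq0$. By \eqref{eq-ode},
\[
 \int_{-\infty}^0\big(g_w^2+(1-\varepsilon^2)f_w^2\big)\,d\tau
 =\frac2wf_wg_w\Big|_{\tau=0}\leq\frac{Cn_w^2}L.
\]
So the Cauchy-Schwarz inequality gives $|B_{i,j}|\leq CW^2n_vn_w/L$ at
$\tau=0$. Together with the bound for $\delta B_{i,j}$ this yields
$|B_{i,j}|\leq W^2n_vn_w\mathcal E/L$, and therefore
\[
 |G_{v,w}|\leq\rho_v\rho_w\mathcal E/L.
\]

Let $H$ be one of the functions $R_w/\rho_w$ and
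$\delta G_{v,w}/(\rho_v\rho_w)$ of $\theta$. Then $H(1)=1$ by proposition
\ref{prop-moments}. Cauchy's estimate on discs of radius $1/L$ in the
$\tau$-plane shows that $|\delta H|\leq L\mathcal E$ for $|\tau|\leq\pi$. Now
write $\langle H\rangle$ as an integral over the circle $\theta=e^{i\varphi}$.
By Stirling's formula and $1-\cos\varphi\geq2\varphi^2/\pi^2$,
\[
 |\langle H\rangle-1|\leq C\sqrt d\int_{-\pi}^\pi
 L|\varphi|\,e^{CL^2\varphi^2-2d\varphi^2/\pi^2}\,d\varphi
 \leq\frac{CL}{\sqrt d},
\]
provided $L\leq c\sqrt d$ with $c$ small. This proves the two formulas.

Finally let $|m|\leq\frac12W^{-1/3}$. The point $\varepsilon=1$ corresponds
to $\tau=-\log(1-m^2)\leq C/L$. There \eqref{eq-gronwall} gives
$J_w'(w)\leq Cn_w$, and (B2) gives the lower bound for $\rho_w$.
\end{proof}

Very large weights are handled by the positivity of the coefficients in $q$.

\begin{lemma}\label{lem-tail}
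For all $s$ and $1\leq w\leq d$ we have
$\EE N_w\leq Cd^{5/2}\exp(-w^4/(48d^3))$.
\end{lemma}

\begin{proof}
Choose $\alpha$ with $\tanh\alpha=w/(2d)$ and evaluate at
$\theta=\cosh^{-2}\alpha$. Cauchy's estimate on $|\zeta|=e^\alpha$ gives
$|J_n(x)|\leq\exp(x\sinh\alpha-n\alpha)$ for $x\geq0$. As
$\varepsilon\leq1/\cosh\alpha$ and
$\alpha-\tanh\alpha\geq\frac13\tanh^3\alpha$, we get
\[
 K_w=\frac\theta{w^2}\big(J_{w-1}(w\varepsilon)^2-J_{w+1}(w\varepsilon)^2\big)
 \leq e^{2\alpha-2w(\alpha-\tanh\alpha)}
 \leq C\exp\Big(-\frac{w^4}{12d^3}\Big).
\]
On the other hand
$q^{-d}\leq\exp(d+d(1-\theta)^2)=\exp(d+w^4/(16d^3))$. The series $K_w$ has
non-negative coefficients in $q$, so $dF_d\,\EE N_w\leq q^{-d}K_w$. It
remains to note that $dF_d\geq cd^{-5/2}\exp(d)$.
\end{proof}

\section{The phase transition}\label{transition}

We denote by $M(s)$ the largest $w$ with $N_w(s)>0$, and by $M$ the largest
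weight of any edge.

\begin{theorem}\label{thm-main}
Let $d\to\infty$. Consider either the random cover of degree $d$, or the
random curve of bidegree $(d,e)$ with $e/d^3\to\infty$.
\begin{itemize}
\item[(a)] For fixed $s\in(0,1)$ and $w\geq1$, the number $wN_w(s)/d$
converges in probability to $p_w(s)$. The $p_w(s)$ add up to $1$, and
$p_w(\frac12)\sim2c_0^2w^{-4/3}$.
\item[(b)] For fixed $s\neq\frac12$ put
$\beta=2\artanh|1-2s|-2|1-2s|$. Then $p_w(s)=\exp(-(\beta+o(1))w)$ as
$w\to\infty$, and $M(s)/\log d$ converges in probability to $1/\beta$.
\item[(c)] If $d^{1/4}(s-\frac12)$ stays bounded, then $M(s)$ has order
exactly $d^{3/4}$. More precisely, for all small $\eta>0$,
\[
 \liminf_{d\to\infty}\
 \Prob\big(\eta d^{3/4}\leq M(s)\leq\eta^{-1}d^{3/4}\big)\geq1-C\eta^{2/3}.
\]
If $d^{1/4}|s-\frac12|\to\infty$, then $M(s)/d^{3/4}\to0$ in probability.
\item[(d)] With probability tending to $1$ we have
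$M\leq5d^{3/4}(\log d)^{1/4}$. In particular $\log M/\log d\to\frac34$ in
probability.
\item[(e)] The proportion of elevators of weight $w$ in the random curve
converges in probability to
\[
 \frac{2J'_{2w}(2w)}w\ \sim\ \frac2{3^{1/3}\,\Gamma(\frac13)}\,w^{-5/3}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
By lemma \ref{lem-transfer} it suffices to consider the random cover. Let $X$
be a sum of some of the $N_w$ with $W\leq w\leq2W$. If $L\leq c\sqrt d$,
proposition \ref{prop-estimate} gives
\begin{equation}\label{eq-var}
 \Prob(X=0)\leq\frac{\operatorname{Var}X}{(\EE X)^2}
 \leq\frac{CL}{\sqrt d}+\frac1{\EE X}.
\end{equation}

(a) and (e). For fixed $w=W$ the number $L$ is bounded and $\rho_w\leq1$. So
proposition \ref{prop-estimate} shows that $\EE(wN_w(s)/d-p_w(s))^2\to0$
uniformly in $s$. With proposition \ref{prop-kepler} and (B2) this gives (a).
Integrating over $s$ and using lemmas \ref{lem-transfer} and
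\ref{lem-average} gives (e).

(b) Choose $\alpha$ with $\tanh\alpha=|m|$, so that
$\varepsilon_0=1/\cosh\alpha$. The decay of $p_w(s)$ follows from (B3) and
\eqref{eq-ratio}. Fix $0<\eta<1$. For
$w=\lfloor(1-\eta)\beta^{-1}\log d\rfloor$ we have $\EE N_w\to\infty$, so by
\eqref{eq-var} an edge of this weight crosses the height $s$ with probability
tending to $1$. The weights between $(1+\eta)\beta^{-1}\log d$ and $d^{2/5}$
satisfy $\sum\EE N_w\leq Cd\sum\rho_w=o(1)$ by proposition
\ref{prop-estimate}. The larger ones satisfy
$\sum\EE N_w\leq d^{-6/5}\cdot d\,\Phi(4\sigma)=o(1)$ by proposition
\ref{prop-kepler}.

(c) Since $M(s)^3\leq\sum w^3N_w$, proposition \ref{prop-kepler} and Markov's
inequality give $\Prob(M(s)>\eta^{-1}d^{3/4})\leq C\eta^3$, and they also
give the last statement. For the lower bound take
$W=\lceil\eta d^{3/4}\rceil$ and $X=\sum_{w=W}^{2W}N_w$. If $\eta$ is small
and $d$ is large, then $|m|\leq\frac12W^{-1/3}$ and
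$L\leq C\eta^{2/3}\sqrt d$. Proposition \ref{prop-estimate} gives
$\EE X\geq cdW^{-4/3}\geq c\eta^{-4/3}$. Hence
$\Prob(X=0)\leq C\eta^{2/3}$ by \eqref{eq-var}.

(d) By remark \ref{rem-gaps}, with probability $1-O(1/d)$ every edge spans an
interval of length at least $d^{-3}$. Put $w_0=5d^{3/4}(\log d)^{1/4}$.
Markov's inequality and lemma \ref{lem-tail} give
\[
 \Prob(M>w_0)\leq\frac Cd+d^3\sum_{w_0<w\leq d}\int_0^1\EE N_w(s)\,ds
 \leq\frac Cd+Cd^{13/2-625/48}=o(1).
\]
The matching lower bound for $\log M$ follows from $M\geq M(\frac12)$ and
(c).
\end{proof}

\begin{example}
In the limit, the proportions of elevators of weights $1$, $2$ and $3$ are
approximately $0.448$, $0.149$ and $0.078$. The limit law has infinite mean.
By (c), the tropical curves all of whose weights are smaller than
$\eta d^{3/4}$ account for at most a fraction $C\eta^{2/3}+o(1)$ of the
Gromov-Witten invariant.
\end{example}

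\begin{thebibliography}{GTX}

\bibitem[BT]{BT} F.~Baccelli, N.~M.~Tran, \emph{Iterated Gilbert mosaics and
Poisson tropical plane curves}, arXiv:1610.08533.

\bibitem[BM]{BM} E.~Brugall\'e, G.~Mikhalkin, \emph{Floor decompositions of
tropical curves: the planar case}, Proceedings of G\"okova Geometry-Topology
Conference 2008; arXiv:0812.3354.

\bibitem[CJM]{CJM} R.~Cavalieri, P.~Johnson, H.~Markwig, \emph{Tropical
Hurwitz numbers}, J. Algebraic Combin. 32 (2010).

\bibitem[CK]{CK} N.~Curien, I.~Kortchemski, \emph{Percolation on random
triangulations and stable looptrees}, Probab. Theory Related Fields 163
(2015).

\bibitem[DI]{DI} P.~Di Francesco, C.~Itzykson, \emph{Quantum intersection
rings}, in: The moduli space of curves, Progr. Math. 129 (1995).

\bibitem[DPS]{DPS} E.~Duchi, D.~Poulalhon, G.~Schaeffer, \emph{Uniform random
sampling of simple branched coverings of the sphere by itself}, Proceedings
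of SODA 2014.

\bibitem[FK]{FK} V.~F\'eray, I.~Kortchemski, \emph{The geometry of random
minimal factorizations of a long cycle via biconditioned bitype random
trees}, arXiv:1712.06542.

\bibitem[FLT]{FLT} V.~F\'eray, B.~Louf, P.~Th\'evenin, \emph{Random
generation and scaling limits of fixed genus factorizations into
transpositions}, arXiv:2105.03284.

\bibitem[GJ]{GJ} I.~P.~Goulden, D.~M.~Jackson, \emph{Transitive
factorisations into transpositions and holomorphic mappings on the sphere},
Proc. Amer. Math. Soc. 125 (1997).

\bibitem[GTX]{GTX} S.~Guo, G.~Tian, T.~Xu, \emph{All-genus large-degree
asymptotics for Gromov-Witten invariants of the projective plane},
arXiv:2608.18883.

\bibitem[IKS]{IKS} I.~Itenberg, V.~Kharlamov, E.~Shustin, \emph{Logarithmic
equivalence of Welschinger and Gromov-Witten invariants}, Russian Math.
Surveys 59 (2004).

\bibitem[MR]{MR} H.~Markwig, J.~Rau, \emph{Tropical descendant Gromov-Witten
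invariants}, Manuscripta Math. 129 (2009).

\bibitem[Ma]{Ma} A.~Matytsin, \emph{On the large-$N$ limit of the
Itzykson-Zuber integral}, Nuclear Phys. B 411 (1994).

\bibitem[Mi]{Mi} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry
in $\RR^2$}, J. Amer. Math. Soc. 18 (2005).

\bibitem[P]{P} R.~Pandharipande, \emph{The Toda equations and the
Gromov-Witten theory of the Riemann sphere}, Lett. Math. Phys. 53 (2000).

\bibitem[Sch]{Sch} O.~Schramm, \emph{Compositions of random transpositions},
Israel J. Math. 147 (2005).

\bibitem[W]{W} G.~N.~Watson, \emph{A treatise on the theory of Bessel
functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
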